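\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Exi}{\mathbb E^N_\xi}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\qsd}{\textsc{qsd}}
\newcommand{\fv}{\textsc{fv}}

\begin{document}

\title{Fleming-Viot processes in finite spaces:\\
a short proof of convergence to quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run $N$ copies of a killed Markov chain on a finite set, and restart each
killed copy from the position of a randomly chosen survivor. Asselah, Ferrari
and Groisman proved that, for large $N$, the empirical measure follows the law
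of the chain conditioned on survival, and that in equilibrium it concentrates
at the quasi-stationary distribution. We deduce both statements from one
differential inequality, which also gives the rate $N^{-1/2}$ uniformly in
time. The point is that the empirical measure has a linear drift, up to order
$1/N$, once it is normalized by the Perron eigenfunction instead of by its
mass.
\end{abstract}

{\em Keywords and phrases}: Fleming-Viot process. Quasi-stationary
distribution. Lyapunov function.

{\em AMS 2020 subject classification numbers}: 60K35, 60J27.

{\em Running head}: A short proof for the Fleming-Viot process.

\section{Introduction}

Fix a finite set $\Lambda$ of sites, an extra state $0$, and jump rates
$q(x,y)\ge0$ from $x\in\Lambda$ to $y\in\Lambda\cup\{0\}$, $y\ne x$. Define
$q(x,x)$ by
\begin{equation}\label{rows}
\sum_{y\in\Lambda}q(x,y)+q(x,0)=0,
\end{equation}
and call $Q$ the $\Lambda\times\Lambda$ matrix with entries $q(x,y)$. Except in
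Remark~\ref{reducible}, we assume that $Q$ is irreducible. Measures on
$\Lambda$ are row vectors and functions are column vectors, so that
$uf=\sum_xu_xf(x)$. We put $\|u\|=\sum_x|u_x|$, and $\M$ stands for the set of
probability measures on $\Lambda$.

The Fleming-Viot (\fv) process with $N\ge2$ particles is the Markov chain
$(\xi_t)$ on $\Lambda^N$ with generator
\begin{equation}\label{generator}
\cL^Nf(\xi)=\sum_{i=1}^N\sum_{y\in\Lambda\setminus\{\xi(i)\}}
\Bigl[q(\xi(i),y)+q(\xi(i),0)\frac{\eta_y(\xi)}{N-1}\Bigr]
\bigl(f(\xi^{i,y})-f(\xi)\bigr).
\end{equation}
Here $\eta_y(\xi)$ counts the particles at $y$, and $\xi^{i,y}$ is obtained
from $\xi$ by moving particle $i$ to $y$. Thus every jump to $0$ is redirected
onto another particle, picked uniformly. The model goes back to Burdzy,
Ho{\l}yst and March \cite{bhm} for Brownian motion, and was studied on
countable spaces by Ferrari and Mari\'c \cite{fm}. We write $\Exi$ for the
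expectation when $\xi_0=\xi$, $\lambda^N$ for the stationary measure of this
finite irreducible chain, and $m(\xi)=\eta(\xi)/N$ for the empirical measure.

A single particle with initial law $\mu\in\M$, conditioned to avoid $0$ until
time $t$, has at that time the law
\[
T_t\mu=\frac{\mu e^{tQ}}{\mu e^{tQ}\one}.
\]
A common fixed point of the maps $T_t$ is a \emph{quasi-stationary
distribution} (\qsd). Darroch and Seneta \cite{ds} showed that there is exactly
one, $\nu$, and that $T_t\mu\to\nu$ uniformly in $\mu$. Our aim is a short
proof of the following theorem.

\begin{theorem}[Asselah, Ferrari and Groisman \cite{afg}]\label{afg-theo}
For every $t>0$,
\begin{equation}\label{key.1}
\lim_{N\to\infty}\sup_{\xi\in\Lambda^N}\Exi\|m(\xi_t)-T_tm(\xi)\|=0,
\end{equation}
and in equilibrium
\begin{equation}\label{key.2}
\lim_{N\to\infty}\int\|m(\xi)-\nu\|\,d\lambda^N(\xi)=0.
\end{equation}
\end{theorem}

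The proof in \cite{afg} bounds two-particle correlations through a graphical
construction, and then compares $\Exi m(\xi_t)$ with the solution of the
quadratic equation satisfied by $T_t\mu$. One can also reach \eqref{key.1} with
the martingales of Villemonais \cite{v} or, most quickly, with the Gronwall
argument of Kurtz \cite{k}. These bounds all grow exponentially in $t$. To get
\eqref{key.2} one therefore needs a second stage, which calls on the theorem of
Darroch and Seneta and lets $N$, then $t$, tend to infinity.

Bounds of order $N^{-1/2}$ that are uniform in time were obtained by Rousset
\cite{r} for soft killing, by Cloez and Corujo \cite{cc} for Moran models on
countable spaces, and by Cardaliaguet, Cirant, Jackson and Souganidis
\cite{ccjs} for Brownian particles. These works transport the errors along the
conditioned semigroup, and rely on estimates of its long-time stability.
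Leli\`evre, Pillaud-Vivien and Reygner \cite{lpr} apply $\cL^N$ to a quadratic
form in $m-\nu$ in order to study stationary fluctuations. Their drift has the
right sign near $\nu$, and they take \eqref{key.2} as an input.

\paragraph{A linear drift.}
We remove the nonlinearity at the outset. The only result we quote is the
existence part of the Perron-Frobenius theorem \cite[Theorem 1.5]{s}: an
irreducible nonnegative matrix has a real eigenvalue with strictly positive left
and right eigenvectors. Applied to $Q+cI$ with $c$ large, it provides a real
$\alpha$, a strictly positive $\nu\in\M$ and a strictly positive function $h$
such that
\begin{equation}\label{pf}
\nu A=0\quad\text{and}\quad Ah=0,\qquad\text{where } A:=Q+\alpha I.
\end{equation}
This $\nu$ is a \qsd, since $\nu e^{tQ}=e^{-\alpha t}\nu$. Its uniqueness will
come out of the proof. Set
\[
\widehat\mu:=\frac{\mu}{\mu h}\quad(\mu\in\M),
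\qquad X(\xi):=\widehat{m(\xi)}.
\]
From now on, the constants implied by $O(\cdot)$ depend only on $Q$.

\begin{proposition}\label{drift}
Each jump of the \fv\ process changes $X$ by $O(1/N)$, and
\[
\cL^NX=XA+O(1/N).
\]
\end{proposition}

Differentiating one mean squared distance in time then gives the following
estimate.

\begin{theorem}\label{main}
There are $K,\gamma>0$, depending only on $Q$, such that for all $N\ge2$,
$\xi\in\Lambda^N$, $\mu\in\M$ and $t\ge0$,
\begin{equation}\label{estimate}
\Exi\bigl[\|m(\xi_t)-T_t\mu\|^2\bigr]\le
K\Bigl(e^{-\gamma t}\|m(\xi)-\mu\|^2+\frac1N\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{afg-theo} corresponds to two choices of $\mu$. With $\mu=m(\xi)$,
the expectation in \eqref{key.1} is at most $\sqrt{K/N}$, for all $\xi$ and
$t$. With $\mu=\nu$, integrate \eqref{estimate} against $\lambda^N$. The left
side does not depend on $t$, so letting $t\to\infty$ gives
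\[
\int\|m(\xi)-\nu\|^2\,d\lambda^N(\xi)\le\frac KN,
\]
and \eqref{key.2} follows. The same bound holds for any \qsd\ and every $N$,
so $\nu$ is the only \qsd.
\end{remark}

The rate is the one found in \cite{r,cc}, and our contribution is the proof.
Two of its ideas are borrowed. Weighting the particles by $h$ is due to Tough
\cite{t}, who used it to cancel the drift of inherited neutral colours. A
related first-order cancellation of the redirected jumps appears in
\cite{ccjs}. Lemma~\ref{dissipation} below is the classical Poincar\'e
inequality for the Doob transform of $Q$, which Diaconis and Miclo \cite{dm}
applied to the deterministic flow $T_t\mu$. Proposition~\ref{drift} allows us
to apply it to the particles themselves. As a result, we need no correlation
bound, no separate finite-time estimate and no convergence theorem for $T_t$.

Section~\ref{sec.norm} introduces the norm in which distances are measured.
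Proposition~\ref{drift} is proved in Section~\ref{sec.drift}, and
Theorem~\ref{main} in Section~\ref{sec.main}.

\section{A weighted norm}\label{sec.norm}

For row vectors $u$ and $w$, let
\[
\langle u,w\rangle:=\sum_{x\in\Lambda}u_xw_x\frac{h(x)}{\nu_x},
\qquad |u|^2:=\langle u,u\rangle.
\]

\begin{lemma}\label{dissipation}
There is $\gamma>0$ such that $2\langle uA,u\rangle\le-\gamma|u|^2$ whenever
$uh=0$.
\end{lemma}

\begin{proof}
By \eqref{pf}, all rows and columns of the matrix $c(x,y):=\nu_xA(x,y)h(y)$
sum to zero. Hence, with $f(x):=u_x/\nu_x$,
\[
2\langle uA,u\rangle=2\sum_{x,y}c(x,y)f(x)f(y)
=-\sum_{x\ne y}\nu_x\,q(x,y)\,h(y)\bigl(f(x)-f(y)\bigr)^2.
\]
By irreducibility this is strictly negative unless $f$ is constant. If $f$ is
constant and $uh=0$, then $u=0$. We conclude by compactness of
$\{u:uh=0,\ |u|=1\}$.
\end{proof}

\section{Proof of Proposition~\ref{drift}}\label{sec.drift}

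Fix $\xi$ and drop it from the notation, so that $X=\eta/(\eta h)$. The vectors
$g_x:=\delta_x-h(x)X$ are $O(1)$, and
\begin{equation}\label{centred}
\sum_y\eta_y\,g_y=\eta-(\eta h)X=0.
\end{equation}
When a particle moves from $x$ to $y\ne x$, the vector $\eta$ becomes
$\eta'=\eta+\delta_y-\delta_x$, and $X$ changes by
\begin{equation}\label{jump}
\frac{\eta'-(\eta'h)X}{\eta'h}=\frac{g_y-g_x}{\eta'h}
=\frac{g_y-g_x}{\eta h}+O(N^{-2}).
\end{equation}
Here we used that $\eta h$ and $\eta'h$ are at least $N\min h$ and differ by
$O(1)$. In particular the change is $O(1/N)$. By \eqref{generator}, such a move
occurs at rate
\begin{equation}\label{rate}
\eta_x\,r(x,y)+O(1),\qquad\text{where } r(x,y):=q(x,y)+q(x,0)\frac{\eta_y}{N}.
\end{equation}
Multiply \eqref{jump} by \eqref{rate} and sum over the possible moves:
\[
\cL^NX=\sum_{x,y\in\Lambda}X_x\,r(x,y)\,(g_y-g_x)+O(1/N),
\]
the terms with $x=y$ or $\eta_x=0$ being zero. Now $g_x$ contributes nothing,
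since $\sum_yr(x,y)=0$ by \eqref{rows}. In what is left, the second term of $r$
contributes nothing, by \eqref{centred}. Therefore
\begin{equation}\label{general}
\cL^NX=\sum_y(XQ)_y\,g_y+O(1/N)=XQ-(XQh)X+O(1/N).
\end{equation}
Finally $XQh=-\alpha Xh=-\alpha$, so the right side is $XA+O(1/N)$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec.main}

Since $e^{tQ}h=e^{-\alpha t}h$, we have
\[
v_t:=\widehat{T_t\mu}=\frac{\mu e^{tQ}}{\mu e^{tQ}h}=\widehat\mu\,e^{tA},
\qquad\text{so that}\quad v_t'=v_tA.
\]
Put $Z_t:=X(\xi_t)-v_t$ and $\varphi(t):=\Exi[|Z_t|^2]$. Note that $Z_t=O(1)$
and $Z_th=1-1=0$.

A jump $\Delta$ of $X$ changes $|Z_t|^2$ by
$2\langle\Delta,Z_{t-}\rangle+|\Delta|^2$. The total jump rate is $O(N)$ and
$|\Delta|^2=O(N^{-2})$, so Kolmogorov's equation for the finite chain $(\xi_t)$
gives
\begin{equation}\label{energy}
\varphi'(t)=2\,\Exi\bigl\langle\cL^NX(\xi_t)-v_t',\,Z_t\bigr\rangle+O(1/N).
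\end{equation}
By Proposition~\ref{drift} and Lemma~\ref{dissipation}, there is a constant
$B$, depending only on $Q$, such that
\[
\varphi'(t)\le2\,\Exi\langle Z_tA,Z_t\rangle+\frac BN
\le-\gamma\varphi(t)+\frac BN.
\]
Integrating,
\[
\Exi\Bigl[\bigl|\widehat{m(\xi_t)}-\widehat{T_t\mu}\bigr|^2\Bigr]
\le e^{-\gamma t}\,\bigl|\widehat{m(\xi)}-\widehat\mu\bigr|^2
+\frac{B}{\gamma N}.
\]
It remains to remove the hats. The map $\mu\mapsto\mu/(\mu h)$ on $\M$ and its
inverse $u\mapsto u/(u\one)$ are Lipschitz, because their domains are bounded
and their denominators are at least $\min h$ and $1/\max h$ respectively. As
the norms $|\cdot|$ and $\|\cdot\|$ are equivalent, \eqref{estimate}
follows. \qed

\begin{remark}\label{reducible}
Unlike \eqref{key.2}, the limit \eqref{key.1} does not require irreducibility,
and the same lines cover this case. Indeed, \eqref{general} and \eqref{energy}
hold for any positive $h$ and any scalar product. Choose $h=\one$, the
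Euclidean product and $\mu=m(\xi)$. Then $\cL^Nm=b(m)+O(1/N)$ and
$v_t'=b(v_t)$, where $b(u):=uQ-(uQ\one)u$ is Lipschitz on $\M$. So
\eqref{energy} yields $\varphi'\le B(\varphi+1/N)$ for some constant $B$, and
since $\varphi(0)=0$ we get $\varphi(t)\le(e^{Bt}-1)/N$. With this choice of
$h$, the argument is essentially that of Kurtz \cite{k}.
\end{remark}

\end{document}
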